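\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Psym}{P_{\mathrm{sym}}}
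\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Fluctuation around the circular law without Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Circular law, linear statistics, central limit theorem, small singular values, random sampling}

\begin{document}

\begin{abstract}
We give a short proof of the central limit theorem of Cipolloni, Erd\H{o}s and Schr\"oder for linear eigenvalue statistics of real i.i.d.\ matrices. It covers all test functions in $H^{2+\delta}$, the formulas for the variance and the expectation, and the polynomial rate for the moments. The random matrix inputs are the local law for a single resolvent on the imaginary axis and a crude bound on the least singular value. Dyson Brownian motion and local laws for products of resolvents are not used. Instead we show that a small corner of $\abs{(X-z)^*}^{-2}$ obeys an autoregressive recursion in the dimension, which contracts at rate $\abs{z}$.
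\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $n\times n$ matrix whose entries are real, i.i.d., centred and of variance $1/n$. By the circular law~\cite{Girko,Bai,TV08} its eigenvalues $\sigma_1,\dots,\sigma_n$ fill the unit disk uniformly. Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CESreal} determined the next order. They proved that
\begin{equation}\label{Ln}
L_n(f):=\sum_{i=1}^n f(\sigma_i)-\E\sum_{i=1}^n f(\sigma_i)
\end{equation}
is asymptotically Gaussian if $f$ has $2+\delta$ derivatives, and they computed its variance and the subtracted expectation up to a vanishing error. The purpose of this paper is a short proof of their theorem in its full strength.

Earlier results required Gaussian entries~\cite{RiderVirag}, four moments matching the Gaussian ones~\cite{TV15,Kopel}, or analytic test functions~\cite{RiderSilverstein,ORourkeRenfrew}. The general complex case was settled in~\cite{CEScomplex}. Like that work, we start from Girko's formula
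\begin{equation}\label{girko}
\sum_{i=1}^n f(\sigma_i)=\frac1{4\pi}\int_\C\Delta f(z)\log\det(YY^*)\dif^2z,\qquad Y:=X-z,
\end{equation}
and replace $YY^*$ by $YY^*+\eta^2$ with $\eta$ slightly larger than $1/n$. The regularised determinant is accessible to resolvent methods. The remainder is governed by the smallest singular values of $X-z$. It has fluctuations of order at least one for every $z$ in the disk, and these cancel only in the integral over $z$. The main difficulty is to find the mean of the remainder and to show that it decorrelates for distant values of $z$.

In~\cite{CESreal} this is done by coupling several Dyson Brownian motions with correlated driving martingales. Their well-posedness is itself an issue. The correlations are controlled by the local law for products of two resolvents from~\cite{CEScomplex}, extended off the imaginary axis. Both tools have since been sharpened considerably~\cite{CESmeso,BCH,CEX,CEKhyper}, but to our knowledge all proofs of the theorem rest on them. For instance, the generalisation to minors in~\cite{CEKminor} imports the microscopic step from~\cite{CESreal,CEScomplex}, and the recent perimeter law~\cite{CEKperimeter} again uses coupled Dyson Brownian motions.

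Our treatment of the small singular values is static. Let $k$ be a small power of $n$, and let $S$ be the upper left $k\times k$ corner of $n^{-1}(YY^*)^{-1}$. We combine three facts.
\begin{enumerate}
\item[(i)] The indices of $X$ are exchangeable, so $S$ is built from a random sample of the columns of $Y^{-1}$. Hence it determines the small singular values of $Y$.
\item[(ii)] We may take the first $k$ rows and columns of $X$ to be Gaussian. Linear algebra then gives $S^{-1}=\Upsilon\Upsilon^*$ with $\Upsilon\approx\Gamma-z\cS^{-1/2}$. Here $\Gamma$ is Gaussian, and $\cS$ is defined like $S$, but for a minor of $X$ and with $k$ Gaussian vectors in place of $k$ coordinate vectors.
\item[(iii)] Gaussian vectors and coordinate vectors give almost the same law. This follows from a second, larger sample.
\end{enumerate}
Up to a unitary factor on the right, $\Xi_n=S^{-1/2}$ therefore satisfies
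\begin{equation}\label{AR}
\Xi_n\approx\Gamma-z\,\Xi_{n-k}
\end{equation}
in distribution. For $\abs z<1$ this recursion is a contraction with fixed point $(1-\abs z^2)^{-1/2}\Gamma$. The noise $\Gamma$ is complex if $z$ is not close to the real axis, and the noises for distant values of $z$ are independent. Universality and independence thus come out together.

For $z=0$, steps (i) and (ii) are the sampling and projection argument of Tao and Vu~\cite{TV10}, which goes back in part to~\cite{FKV}, and no recursion is needed. What we add is step (iii) and the recursion~\eqref{AR}, which deal with the shift. For Gaussian $X$ one may view~\eqref{AR} as a block version of the classical reduction to Hessenberg form.

The second simplification is that products of two resolvents are needed only in expectation. Each of the two estimates we require (Lemmas~\ref{lem:two} and~\ref{lem:overlap}) takes a single integration by parts. The splitting of Girko's formula, the removal of exceptional $z$ by an a priori bound, and the use of a cumulant expansion~\cite{KKP,HeKnowles} for the regularised part follow~\cite{CEScomplex,CESreal}. None of the new results of those two papers is used.

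\subsection*{Notations and conventions}
We write $\DD$ for the open unit disk and $\av f_\DD$, $\av f_{\partial\DD}$ for the averages of $f$ over the disk and the circle. For a matrix, $\av A$ is the normalised trace, and $\norm A$, $\norm A_1$, $\norm A_2$ are the operator, trace and Hilbert--Schmidt norms. Constants in $\lesssim$ and $\cO(\cdot)$ are independent of $n$ and of the spectral parameters, and $\xi>0$ is an arbitrarily small exponent. An event has \emph{very high probability} if it fails with probability $\cO(n^{-p})$ for every $p$. We write $\zeta\prec\Psi$ or $\zeta=\cO_\prec(\Psi)$ if for every $\xi>0$ we have $\abs\zeta\le n^\xi\Psi$ with very high probability, uniformly in all parameters. If $\Psi\ge n^{-C}$ is deterministic and the moments of $\zeta$ are polynomially bounded in $n$, this gives $\E\abs\zeta^p\lesssim n^\xi\Psi^p$, which we use without comment.

\section{Main result}

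\begin{assumption}\label{ass}
The entries of $X$ are independent copies of $n^{-1/2}\chi$, where $\chi$ is real, $\E\chi=0$, $\E\chi^2=1$, and $\E\abs\chi^p\le C_p$ for every $p$.
\end{assumption}

Let $\kappa_m$ be the cumulants of $\chi$, so that $\kappa_4=\E\chi^4-3$. Put $\Psym f(z):=\frac12(f(z)+f(\bar z))$ and $\av{g,f}_{\dot H^{1/2}(\partial\DD)}:=\sum_{m\in\mathbf Z}\abs m\,\overline{\hat g(m)}\hat f(m)$, where $\hat f(m)$ are the Fourier coefficients of $f$ on the unit circle. Define
\begin{align}
C(g,f):={}&\frac1{2\pi}\av{\nabla\Psym g,\nabla\Psym f}_{L^2(\DD)}+\av{\Psym g,\Psym f}_{\dot H^{1/2}(\partial\DD)}\notag\\
&+\kappa_4\,\overline{\bigl(\av g_\DD-\av g_{\partial\DD}\bigr)}\bigl(\av f_\DD-\av f_{\partial\DD}\bigr),\label{cov}\\
E(f):={}&n\av f_\DD+\frac1{4\pi}\int_\DD\frac{f(\Re z)-\Psym f(z)}{(\Im z)^2}\dif^2z-\frac{\kappa_4}\pi\int_\DD f(z)(2\abs z^2-1)\dif^2z\notag\\
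&+\frac1{8\pi}\int_\DD\Delta f\dif^2z-\av f_{\partial\DD}+\frac1{2\pi}\int_{-1}^1\frac{f(x)}{\sqrt{1-x^2}}\dif x+\frac{f(1)+f(-1)}4.\label{mean}
\end{align}
Without $\Psym$, the first integral in~\eqref{mean} has to be read as a principal value. Functions in $H^{2+\delta}(\Omega)$ are restrictions of functions in $H^{2+\delta}(\C)$, and we set them equal to zero outside $\Omega$.

\begin{theorem}[{Central limit theorem for linear statistics~\cite[Theorem 2.2]{CESreal}}]\label{thm:main}
Let $X$ satisfy Assumption~\ref{ass}, let $\Omega\supset\overline\DD$ be open, and let $f\in H^{2+\delta}(\Omega)$ be complex-valued, $\delta>0$. Then $L_n(f)$ converges in distribution to the centred complex Gaussian variable $L(f)$ with $\E\abs{L(f)}^2=C(f,f)$ and $\E L(f)^2=C(\bar f,f)$. There is $c>0$ such that, for all fixed $p,q$,
\[
\E L_n(f)^p\overline{L_n(f)}{}^q=\E L(f)^p\overline{L(f)}{}^q+\cO(n^{-c}),\qquad \E\sum_{i=1}^nf(\sigma_i)=E(f)+\cO(n^{-c}).
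\]
\end{theorem}

\begin{remark}
The proof gives the same statement for the mixed moments of finitely many test functions. It also identifies the joint law of the smallest singular values of $X-z_1$ and $X-z_2$, see Remark~\ref{rem:sing}.
\end{remark}

\section{Proof strategy}

For $z\in\C$ and $\eta>0$ let
\[
W:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad Z:=\begin{pmatrix}0&z\\\bar z&0\end{pmatrix},\qquad G=G^z(\eta):=(W-Z-\ii\eta)^{-1},
\]
where a scalar block stands for a multiple of the identity. Let $\lambda_1^z\le\dots\le\lambda_n^z$ be the singular values of $Y=X-z$. The deterministic approximation of $G$ is
\[
M:=-(Z+\ii\eta+\ii v)^{-1}=\begin{pmatrix}\ii v&-uz\\-u\bar z&\ii v\end{pmatrix},\qquad u:=\frac1{(\eta+v)^2+\abs z^2},
\]
where $v=v^z(\eta)$ is the unique positive solution of $v=u(\eta+v)$. These equations give
\begin{equation}\label{uv}
u=\frac v{v+\eta}=v^2+u^2\abs z^2=\norm M^2\le\min\{1,\eta^{-2}\},
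\end{equation}
and the limits at $\eta=0$ are $u=\min\{1,\abs z^{-2}\}$ and $v^2=(1-\abs z^2)_+$. We have $\partial_\eta M=\ii(1+\partial_\eta v)M^2$, and taking the trace shows that
\begin{equation}\label{dM}
\partial_\eta M=\frac{\ii M^2}\beta,\qquad\beta:=1-\av{M^2}=1-u+2v^2\gtrsim\abs[\big]{1-\abs z}\quad(\abs z\le2).
\end{equation}
The lower bound holds because $\beta\ge1-u$ and $\beta\ge\abs{v^2-u(1-u)}=u^2\abs{1-\abs z^2}$.

We use the following two known results.

\begin{theorem}[Local law]\label{thm:ll}
Let $X$ have independent centred real or complex entries with $\E\abs{x_{ab}}^2=1/n$ and $\E\abs{\sqrt n\,x_{ab}}^p\le C_p$ for all $p$. Uniformly in $\abs z\le2$, $1/n\le\eta\le n$, deterministic unit vectors $\mathbf x,\mathbf y$ and deterministic matrices $\norm Q\le1$,
\[
\av{\mathbf x,(G-M)\mathbf y}\prec(n\eta)^{-1/2},\qquad\av{Q(G-M)}\prec(n\eta)^{-1}.
\]
\end{theorem}

This is due to Alt, Erd\H{o}s and Kr\"uger; see~\cite[Theorem 5.2]{AEK18}, \cite[Theorem 5.2 and the discussion following it]{AEK21}, and~\cite[Appendix A]{CESedge} for the extension down to $\eta=1/n$. It is also the starting point of~\cite{CEScomplex,CESreal}. For entries that are not identically distributed we need only the entrywise bound, and for complex entries only the Gaussian case with $z=0$.

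\begin{theorem}[{Least singular value~\cite[Theorem 2.1]{TV08}, \cite[Theorem 3.2]{TVsmooth}}]\label{thm:tv}
Under Assumption~\ref{ass}, for every $p>0$ there is $q>0$ such that $\Prob(\lambda_1^z\le n^{-q})\lesssim n^{-p}$ uniformly in $\abs z\le2$.
\end{theorem}

For $\eta\ge0$ we introduce the centred regularised determinant
\[
\cL^z(\eta):=\log\det(YY^*+\eta^2)-n\phi^z(\eta),\qquad\phi^z:=-\log u-v^2.
\]
Differentiating $\phi^z=\log((\eta+v)^2+\abs z^2)-v^2$ gives $\partial_\eta\phi^z=2v$. Hence
\begin{equation}\label{dL}
\partial_\eta\cL^z=-\ii\Tr(G-M).
\end{equation}
Moreover, $\phi^z(0)$ equals $\abs z^2-1$ in $\DD$ and $\log\abs z^2$ outside, so $\Delta_z\phi^z(0)=4\cdot\mathbf 1_\DD$. Put $\eta_0:=n^{-\log n}$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
In the setting of Theorem~\ref{thm:ll} we have, with $\abs G:=(G^*G)^{1/2}$,
\begin{equation}\label{Gbounds}
\max_{a,b}\abs{G_{ab}}\le\max_a\abs G_{aa}\prec1+\frac1{n\eta}\quad(\eta>0),\qquad\sum_b\bigl(\abs{G_{ab}}^2+\abs{G_{ba}}^2\bigr)\prec\frac1\eta\quad(\eta\ge1/n),
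\end{equation}
and
\begin{equation}\label{Lbounds}
\cL^z(n)\prec1/n,\qquad\cL^z(\eta)\prec1\quad(\eta_0\le\eta\le n).
\end{equation}
Under Assumption~\ref{ass}, for every $p\ge1$,
\begin{equation}\label{eta0}
\E\int_{\abs z\le2}\abs{\cL^z(\eta_0)-\cL^z(0)}^p\dif^2z\lesssim1/n.
\end{equation}
\end{lemma}

\begin{proof}
For $1/n\le\eta\le1$ use $\abs{x-\ii\eta}^{-1}\lesssim1+\int_\eta^1(x^2+t^2)^{-1}\dif t$ and $\Im G_{aa}(t)\prec1$ to get $\abs G_{aa}\prec1$. Smaller $\eta$ follow since $\eta\abs G$ increases with $\eta$, and larger $\eta$ are trivial. The second bound in~\eqref{Gbounds} is the Ward identity $GG^*=G^*G=\Im G/\eta$.

At $\eta=n$ both terms in $\cL^z$ equal $2n\log n+\cO_\prec(1/n)$. For $\eta\ge1/n$ the local law gives $\eta\,\partial_\eta\cL^z\prec1$. The same is true for $\eta\le1/n$, because $\eta\Im\Tr G$ is increasing and $n\eta v\le1$. Integration proves~\eqref{Lbounds}.

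On the event $\lambda_1^z>n^{-q}$ we have $\abs{\cL^z(\eta_0)-\cL^z(0)}\le n^{1+2q}\eta_0^2+2n\eta_0$. On its complement use Theorem~\ref{thm:tv} and the Cauchy--Schwarz inequality. This is possible because $\log\det YY^*=\sum_i\log\abs{\sigma_i-z}^2$ has polynomially bounded moments with respect to $\Prob\otimes\dif^2z$ on $\{\abs z\le2\}$.
\end{proof}

Fix a small absolute constant $\epsilon>0$ and set
\[
\theta:=n^{-\epsilon},\qquad N:=\theta^{-10},\qquad\eta_c:=N/n.
\]
We call a tuple $(z_j)$ \emph{admissible} if $\abs{z_j}\le2$, $\abs{1-\abs{z_j}}\ge\theta$, and all the points $z_j,\bar z_j$ have mutual distance at least $\theta$. We split
\begin{equation}\label{split}
\cL^z(\eta_0)=\cL^z(\eta_c)+\tfrac12\mathbf 1_\DD(z)+\cR^z,
\end{equation}
which defines the remainder $\cR^z$. To describe the first term, let $z^\flat:=z/\max\{1,\abs z^2\}$ and
\begin{equation}\label{kernels}
\begin{aligned}
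D(z,w)&:=\abs{1-z^\flat\overline{w^\flat}}^2-(1-\abs z^2)_+(1-\abs w^2)_+,\\
\cE(z)&:=\tfrac12\log D(z,\bar z)-\tfrac12\kappa_4(1-\abs z^2)_+^2,\\
\cC(z,w)&:=-\log D(z,w)-\log D(z,\bar w)+\kappa_4(1-\abs z^2)_+(1-\abs w^2)_+.
\end{aligned}
\end{equation}

\begin{proposition}[CLT for regularised determinants]\label{prop:clt}
Fix $p\ge0$ and let $(z,z_1,\dots,z_p)$ be admissible. Let $F:=\prod_{j=1}^p\cL^{z_j}(\eta_c)$, and let $F_j$ be the same product without its $j$-th factor. Then
\begin{equation}\label{wick}
\E\cL^z(\eta_c)F=\cE(z)\E F+\sum_{j=1}^p\cC(z,z_j)\E F_j+\cO(\theta).
\end{equation}
Moreover, $\eta_c\abs{\E\partial_\eta\cL^z(\eta_c)}\lesssim n^\xi\theta^2$.
\end{proposition}

\begin{proposition}[Decorrelation of the remainder]\label{prop:rem}
For admissible $(z_1,z_2)$ we have $\abs{\E\cR^{z_1}\cR^{z_2}}\lesssim\theta$.
\end{proposition}

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from these two propositions. They are proved in Sections~\ref{sec:clt} and~\ref{sec:micro}.

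\section{Central limit theorem for linear statistics: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Call $f\in H^{2+\delta}(\C)$ \emph{reduced} if it is real-valued, supported in $\{\abs z\le2\}$, and $f=\Psym f$. For reduced $f,g$ we shall check below that
\begin{align}
\frac1{16\pi^2}\iint\Delta f(z)\Delta g(w)\cC(z,w)\dif^2z\dif^2w&=C(g,f),\label{idcov}\\
e(f):=\frac1{4\pi}\int\Delta f\,\cE\dif^2z&=E(f)-n\av f_\DD-\frac1{8\pi}\int_\DD\Delta f\dif^2z.\label{idmean}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be reduced and put
\[
I(f):=\frac1{4\pi}\int\Delta f(z)\cL^z(\eta_c)\dif^2z,\qquad J(f):=\frac1{4\pi}\int\Delta f(z)\cR^z\dif^2z.
\]
By~\eqref{girko}, \eqref{eta0}, \eqref{split} and~\eqref{idmean},
\[
\sum_if(\sigma_i)-E(f)=I(f)-e(f)+J(f)
\]
up to an error whose $p$-th absolute moment is $\cO(1/n)$ for every $p\ge2$. By~\eqref{Lbounds} all moments of $I(f)$ and $J(f)$ are $\cO(n^\xi)$.

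The non-admissible tuples in $\{\abs z\le2\}^{p+1}$ have measure $\cO(\theta)$. Since $\Delta f\in L^2$ and $\cE,\cC\in L^4_{\mathrm{loc}}$, H\"older's inequality and~\eqref{Lbounds} show that they contribute $\cO(n^\xi\theta^{1/4})$ to the integrals below. Integrating Proposition~\ref{prop:rem} thus gives $\E J(f)^2\lesssim\theta^{1/5}$. By Cauchy--Schwarz, $J(f)$ changes any mixed moment by $\cO(n^\xi\theta^{1/10})$. Integrating~\eqref{wick} gives, for reduced $f_0,\dots,f_p$,
\[
\E\prod_{j=0}^pI(f_j)=e(f_0)\E\prod_{j=1}^pI(f_j)+\sum_{j=1}^pC(f_j,f_0)\E\prod_{i\ne0,j}I(f_i)+\cO(\theta^{1/5}).
\]
Without the error, this is the recursion for the moments of a Gaussian family with mean $e$ and covariance $C$. (The form $C$ is non-negative, being a limit of covariances.) By induction on $p$, the mixed moments of the variables $\sum_if_j(\sigma_i)-E(f_j)$ agree with those of a centred Gaussian family with covariance $C$, up to $\cO(n^{-c})$.

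The spectrum of $X$ is invariant under conjugation, and $E$ and $C$ depend only on $\Psym f$. Taking real and imaginary parts, we obtain the two moment estimates of the theorem for all $f\in H^{2+\delta}(\C)$ supported in $\{\abs z\le2\}$.

For general $f$ choose a smooth radial $0\le\psi\le1$, supported in $\Omega\cap\{\abs z<2\}$ and equal to one near $\overline\DD$. Then $E(\psi)=n$ and $C(\psi,\psi)=0$. By what we have proved, every moment of $\sum_i(1-\psi(\sigma_i))\ge0$ is $\cO(n^{-c})$. Since $\abs{f-\psi f}\le\norm f_\infty(1-\psi)$, we may replace $f$ by $\psi f$. Convergence in distribution follows from the convergence of moments.
\end{proof}

\begin{proof}[Proof of~\eqref{idcov}]
For $w\in\DD$ we have $D(z,w)=\abs{z-w}^2/\max\{1,\abs z^2\}$. Hence
\[
\frac1{4\pi}\int\Delta f(z)\log D(z,w)\dif^2z=f(w)-\av f_{\partial\DD},\qquad w\in\DD.
\]
The left side is continuous in $w\in\C$. For $\abs w>1$ we have $D(z,w)=\abs{1-z^\flat/w}^2$, so there it is harmonic and bounded. It therefore equals $\tilde f-\av f_{\partial\DD}$ everywhere, where $\tilde f$ is the bounded harmonic extension of $f|_{\overline\DD}$ to the exterior. The mode $r^{-\abs m}e^{\ii m\varphi}$ has exterior Dirichlet energy $2\pi\abs m$, so
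\[
-\frac1{4\pi}\int\Delta g\,\tilde f=\frac1{4\pi}\int\nabla g\cdot\nabla\tilde f=\frac1{4\pi}\av{\nabla g,\nabla f}_{L^2(\DD)}+\frac12\av{g,f}_{\dot H^{1/2}(\partial\DD)}.
\]
The term with $D(z,\bar w)$ contributes the same amount, as $g$ is symmetric. The term with $\kappa_4$ follows from $\frac1{4\pi}\int\Delta f\,(1-\abs z^2)_+=\av f_{\partial\DD}-\av f_\DD$.
\end{proof}

\begin{proof}[Proof of~\eqref{idmean}]
Write $z=x+\ii y$. Since $H^{2+\delta}\subset C^{1,\delta'}$ for some $\delta'>0$, both sides are continuous on reduced functions, and we may take $f$ smooth. The term with $\kappa_4$ follows from $\Delta(1-\abs z^2)_+^2=8(2\abs z^2-1)\mathbf 1_\DD$. It remains to treat $h:=\frac12\log D(z,\bar z)$, which equals $\log\abs{2y}$ in $\DD$ and $\log\abs{1-z^{-2}}$ outside. Split $f=f_0+f_1$ with $f_0(z):=f(x)$. The integrals below converge since $h=\cO(\abs z^{-2})$ at infinity.

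Away from the real axis $h$ is continuous. Its radial derivative on the circle is $1$ from inside and $\Re\frac2{z^2-1}=-1$ from outside. Also $\Delta h=-y^{-2}$ inside and $\Delta h=0$ outside. By symmetry $f_1=\cO(y^2)$ and $\nabla f_1=\cO(\abs y)$, so the real axis produces no boundary terms in Green's formula, and
\[
\frac1{4\pi}\int h\,\Delta f_1=\frac1{4\pi}\int_\DD\frac{f(x)-f(z)}{y^2}\dif^2z-\av f_{\partial\DD}+\frac1\pi\int_{-1}^1\frac{f(x)}{\sqrt{1-x^2}}\dif x.
\]
Next, $\partial_xh=0$ inside and $\partial_xh=\partial_y\arg(1-z^{-2})$ outside. For $0<\varphi<\pi$ we have $\arg(1-e^{-2\ii\varphi})=\arcsin(\cos\varphi)$. Hence $\int\partial_xh\dif y=-2\arcsin(x)\mathbf 1_{\abs x<1}$, and
\[
\frac1{4\pi}\int h\,\Delta f_0=\frac1{2\pi}\int_{-1}^1f'(x)\arcsin x\dif x=\frac{f(1)+f(-1)}4-\frac1{2\pi}\int_{-1}^1\frac{f(x)}{\sqrt{1-x^2}}\dif x.
\]
The sum of the two displays gives~\eqref{idmean}.
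\end{proof}

\section{CLT for regularised determinants: Proof of Proposition~\ref{prop:clt}}\label{sec:clt}

Let $E_1,E_2$ be the projections onto the first and the last $n$ coordinates of $\C^{2n}$, and let $i':=3-i$. We write $\sum'_{ab}$ for the sum over ordered pairs of indices in opposite halves, and $\partial_{ab}$ for the derivative in the variable $w_{ab}=w_{ba}$. Thus
\[
\partial_{ab}G_{cd}=-G_{ca}G_{bd}-G_{cb}G_{ad},\qquad\partial_{ab}\cL^z=G_{ab}+G_{ba}.
\]
We also use $(G^z)^t=G^{\bar z}$, the identities $\Tr GE_1=\Tr GE_2=n\av G$, and
\begin{equation}\label{GM}
G=M-M(W+\ii v)G,
\end{equation}
which is immediate from the definition of $M$.

We recall the cumulant expansion~\cite{KKP,HeKnowles}. Let $h$ be a smooth function of $X$ whose derivatives are polynomially bounded in $n$ and $\norm X$. If $\sup_{\abs{w_{ab}}\le n^{-1/4}}\abs{\partial_{ab}^{r+1}h}\prec\Psi$, then Taylor expansion around $w_{ab}=0$ gives
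\begin{equation}\label{cum}
\E w_{ab}h=\sum_{m=1}^r\frac{\kappa_{m+1}}{m!\,n^{(m+1)/2}}\E\partial_{ab}^mh+\cO\bigl(n^{\xi-(r+2)/2}\Psi\bigr).
\end{equation}
The supremum is harmless. By the resolvent identity, changing one entry by $\cO(n^{-1/4})$ at most doubles $\max_{cd}\abs{G_{cd}}$ as long as this maximum is much smaller than $n^{1/4}$.

\subsection{Two resolvents in expectation}
Given two pairs of parameters $(z,\eta)$ and $(\tilde z,\tilde\eta)$, we mark the quantities belonging to the second pair by a tilde. Define the $2\times2$ matrix
\[
\cT_{ij}:=\frac1n\Tr ME_i\tilde ME_{j'},\qquad\cT=\begin{pmatrix}u\tilde u\bar z\tilde z&-v\tilde v\\-v\tilde v&u\tilde uz\bar{\tilde z}\end{pmatrix},
\]
and put $D(z,\tilde z;\eta,\tilde\eta):=\det(1-\cT)=\abs{1-u\tilde uz\bar{\tilde z}}^2-v^2\tilde v^2$. At $\eta=\tilde\eta=0$ this is the function $D$ in~\eqref{kernels}. Expanding the square and using~\eqref{uv} gives
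\[
D=u\tilde u\abs{z-\tilde z}^2+(1-u)(1-\tilde u)+\tilde uv\eta+u\tilde v\tilde\eta.
\]
By~\eqref{uv} and Cauchy--Schwarz, $\abs{\cT_{11}}+\abs{\cT_{12}}\le\sqrt{u\tilde u}$, so also $D\ge(1-\sqrt{u\tilde u})^2$. Together,
\begin{equation}\label{stab}
D\gtrsim\abs{z-\tilde z}^2,\qquad\norm{(1-\cT)^{-1}}\lesssim\abs{z-\tilde z}^{-2}\qquad(\abs z,\abs{\tilde z}\le2).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\abs z,\abs{\tilde z}\le2$, $\abs{z-\tilde z}\ge\theta$ and $\eta_c\le\tilde\eta\le\eta\le n$. Let $F$ be a product of a fixed number of factors $\cL^{z_j}(\eta_c)$ with $\abs{z_j}\le2$. Then
\[
\Theta(\tilde G):=\frac1n\sum_{i=1}^2\Tr GME_i\tilde GE_{i'}\quad\text{satisfies}\quad\E F\Theta(\tilde G)=\ii\beta\,\partial_\eta\log D(z,\tilde z;\eta,\tilde\eta)\E F+\cO\Bigl(\frac{n^\xi}{\theta^2\sqrt N\eta}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $i$, and put $Q:=ME_i$ and $P_j:=n^{-1}\Tr GQ\tilde GE_{j'}$. By~\eqref{Gbounds} and $\norm G\le1/\eta$,
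\begin{equation}\label{trivial}
\norm{GQ\tilde G}_1\prec\frac n\eta,\qquad\norm{GQ\tilde G}_2\prec\frac1\eta\sqrt{\frac n{\eta_c}},\qquad(GQ\tilde G)_{ab}\prec\frac1{\sqrt{\eta\eta_c}}.
\end{equation}
By~\eqref{GM}, with $R:=GQ\tilde GE_{j'}M$,
\[
P_j=\frac1n\Tr MQ\tilde GE_{j'}-\frac{\ii v}n\Tr R-\frac1n\sump_{ab}w_{ab}R_{ba}.
\]
Multiply by $F$ and apply~\eqref{cum} with $r=1$. The function $F$ and its derivatives are $\cO_\prec(1)$. By~\eqref{trivial} the remainders therefore add up to at most $n^{\xi-1/2}\norm M(\eta\eta_c)^{-1/2}\le n^\xi/(\sqrt N\eta)$. In the main term,
\[
-\partial_{ab}R_{ba}=G_{bb}R_{aa}+(GQ\tilde G)_{bb}(\tilde GE_{j'}M)_{aa}+G_{ba}R_{ba}+(GQ\tilde G)_{ba}(\tilde GE_{j'}M)_{ba}.
\]
The matrices $G$, $\tilde G$ and $(\partial_{ab}F)_{ab}$ have Hilbert--Schmidt norm $\cO_\prec(\sqrt{n/\eta_c})$. By Cauchy--Schwarz and~\eqref{trivial}, the last two terms above and the term $R_{ba}\partial_{ab}F$ contribute $\cO_\prec(1/(N\eta))$ to $n^{-2}\sum'_{ab}$. The first two terms contribute
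\[
\frac{\av G}n\Tr R+\sum_{m=1}^2P_m\,\frac1n\Tr ME_m\tilde GE_{j'}.
\]
By the local law and~\eqref{trivial} we may replace $\av G$ by $\ii v$, and $\tilde G$ by $\tilde M$ in all traces with a single resolvent, again at the cost $\cO_\prec(1/(N\eta))$. By~\eqref{dM}, $n^{-1}\Tr MQ\tilde ME_{j'}=-\ii\beta\,\partial_\eta\cT_{ij}$. Thus
\[
\E FP_j=-\ii\beta\,\partial_\eta\cT_{ij}\E F+\sum_m(\E FP_m)\cT_{mj}+\cO\Bigl(\frac{n^\xi}{\sqrt N\eta}\Bigr).
\]
Solve this system using~\eqref{stab}, take $j=i$, and sum over $i$. The claim follows since $\Tr[(\partial_\eta\cT)(1-\cT)^{-1}]=-\partial_\eta\log D$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:clt}}
Let $\eta_c\le\eta\le n$ and $G=G^z(\eta)$, and write $G_j:=G^{z_j}(\eta_c)$ and $v_j:=v^{z_j}(\eta_c)$. Taking the trace in~\eqref{GM} gives
\begin{equation}\label{loop}
\beta\Tr(G-M)=-\Tr(W+\av G)GM+\av{M(G-M)}\Tr(G-M).
\end{equation}
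The last term is $\cO_\prec(1/(n\eta^2))$. We compute $\E F\Tr WGM=\sum'_{ab}\E w_{ab}(GM)_{ba}F$ by~\eqref{cum} with $r=3$, up to errors of size $n^\xi/(\sqrt N\eta)$. The remainders add up to $\cO(n^{\xi-1/2}\norm M)$, which is small enough.

\emph{Second cumulant.} The term $m=1$ is exactly the expectation of
\[
-F\av G\Tr GM-F\Theta(G^t)+\sum_jF_j\bigl(\Theta(G_j)+\Theta(G_j^t)\bigr).
\]
The first summand cancels in~\eqref{loop}, and the others are given by Lemma~\ref{lem:two}.

\emph{Third cumulant.} Apart from factors $\cL^{z_j}(\eta_c)$, each term of $\partial_{ab}^2((GM)_{ba}F)$ is a product of three matrix entries. One is an entry of $GM$, and the others are entries of $G$ or $G_j$. Each of $a,b$ occurs three times, so at least one entry is off-diagonal. The pairs with $\abs{a-b}=n$ contribute $\cO_\prec(n^{-1/2}\norm M)$ in total.

For the remaining pairs select an off-diagonal factor, taking an entry of $G$ or $GM$ if possible. If it is not possible, the other two factors are $G_{bb}$ and $(GM)_{aa}$. In both cases, replacing the other two factors by their deterministic approximations costs $\cO_\prec(\norm M(n\eta)^{-1/2}N^{-1/2})$. The sum $n^{-3/2}\sum'_{ab}$ of these errors is $\cO_\prec(1/(\sqrt N\eta))$, since $\norm M\le\eta^{-1/2}$. What remains is a sum of the selected entry with constant coefficients. By the local law for the normalised indicator vectors of the two halves, it contributes $\cO_\prec(n^{-1/2}\norm M)$. So the term $m=2$ is an error term.

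\emph{Fourth cumulant.} Here the prefactor is $n^{-2}$, so we may discard the pairs with $\abs{a-b}=n$ and replace every entry by its deterministic approximation. Only products of diagonal entries survive:
\[
\partial_{ab}(GM)_{ba}\to-\ii v\av{M^2},\qquad\partial_{ab}^3(GM)_{ba}\to-6(\ii v)^3\av{M^2},\qquad\partial_{ab}^2F\to2\sum_jv_j^2F_j.
\]
There are $2n^2$ pairs, and $\av{M^2}=\beta\,\partial_\eta v$ by~\eqref{dM}. So the term $m=3$ equals
\[
\ii\beta\kappa_4\,\partial_\eta\Bigl[\tfrac12v^4\E F-v^2\sum_jv_j^2\E F_j\Bigr].
\]

We insert these results into~\eqref{loop} and use~\eqref{dL}, $\beta\gtrsim\theta$ and $\theta^{-3}N^{-1/2}=\theta^2$. Since $D(z,\bar z;\eta,\tilde\eta)$ is symmetric in $\eta$ and $\tilde\eta$, we obtain
\begin{equation}\label{derivative}
\E F\,\partial_\eta\cL^z(\eta)=\partial_\eta\Bigl[\cE_\eta\E F+\sum_j\cC_{\eta,j}\E F_j\Bigr]+\cO\Bigl(\frac{n^\xi\theta^2}\eta\Bigr),
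\end{equation}
where
\begin{align*}
\cE_\eta&:=\tfrac12\log D(z,\bar z;\eta,\eta)-\tfrac12\kappa_4v^4,\\
\cC_{\eta,j}&:=-\log D(z,z_j;\eta,\eta_c)-\log D(z,\bar z_j;\eta,\eta_c)+\kappa_4v^2v_j^2.
\end{align*}
Now integrate over $[\eta_c,n]$. At $\eta=n$, the quantities $\cL^z$, $\cE_\eta$ and $\cC_{\eta,j}$ are all $\cO_\prec(1/n)$. By~\eqref{dM} and~\eqref{stab}, the derivatives of $\log D$ and $v$ in either imaginary part are $\cO(\theta^{-3})$. Hence replacing $\eta_c$ by $0$ in $\cE_{\eta_c}$ and $\cC_{\eta_c,j}$ costs $\cO(\eta_c\theta^{-3})$, and~\eqref{wick} follows. The last claim of the proposition is~\eqref{derivative} with $F=1$ and $\eta=\eta_c$.\qed

\section{Asymptotic independence of the small singular values: Proof of Proposition~\ref{prop:rem}}\label{sec:micro}

\subsection{Set-up}
Suppose first that one of the two points, call it $z$, satisfies $\abs z\ge1+\theta$. Then $v^z(\eta)\lesssim\eta/\theta$ by~\eqref{dM}. By the last claim of Proposition~\ref{prop:clt},
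\[
\nu:=\sum_i\frac{\eta_c^2}{(\lambda_i^z)^2+\eta_c^2}=n\eta_cv^z(\eta_c)+\frac{\eta_c}2\partial_\eta\cL^z(\eta_c)\quad\text{satisfies}\quad\E\nu\lesssim n^\xi\theta^2.
\]
If $\nu<1/2$, then all $\lambda_i^z$ exceed $\eta_c$, and $\abs{\cR^z}\le2\nu+\cO(n\eta_c^2/\theta)$. Since $\cR^{z_1},\cR^{z_2}\prec1$, the proposition follows in this case.

From now on $(z_1,z_2)$ is admissible and $\abs{z_1},\abs{z_2}\le1-\theta$. For such $z$, \eqref{dM} gives $v\gtrsim\theta^{1/2}$ and $1-u\lesssim\eta/\theta$ whenever $\eta\le n^{-1/2}$. We use two sample sizes,
\[
k:=\lceil\theta^{-100}\rceil,\qquad l:=\lfloor n^{1/100}\rfloor,
\]
with $k$ much smaller than $l$. Let $\Pi_r$ be the $n\times r$ matrix of the first $r$ coordinate vectors, and let $g$ be an $n\times k$ real standard Gaussian matrix independent of $X$. Define
\[
T:=(nY)^{-1},\qquad S_r:=n\,\Pi_r^tT^*T\Pi_r,\qquad\cS:=g^tT^*Tg,\qquad\Lambda:=1+\frac1{n\lambda_1^z},
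\]
with $T:=0$ if $Y$ is singular. A superscript $z$ indicates the shift. If it is omitted in a statement about distributions, the statement concerns the \emph{pair} of objects for $z_1$ and $z_2$. By $\Gamma$ we denote a $k\times k$ matrix of i.i.d.\ standard complex Gaussians, or a pair $(\Gamma_1,\Gamma_2)$ of independent such matrices.

Errors that are polynomial in $k$ will be affordable, and it is convenient to have words for this. Below, $c,C>0$ are constants that do \emph{not} depend on $\epsilon$, and $n$ is large. We call a random matrix $\zeta$
\begin{itemize}
\item \emph{negligible} if $\E\min\{1,\norm\zeta_2\}\le k^Cn^{-c}$;
\item \emph{tame} if $\Prob(\norm\zeta_2>t)\le k^C(t^{-c}+n^{-c})$ for all $t\ge1$.
\end{itemize}
We write $\zeta\approx\zeta'$ if $d(\zeta,\zeta')\le k^Cn^{-c}$, where $d(\zeta,\zeta'):=\inf\E\min\{1,\norm{\zeta-\zeta'}_2\}$ and the infimum is over couplings. This $d$ is a metric on laws. Events of probability at most $k^Cn^{-c}$ play no role in these notions.

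The following rules are consequences of Markov's inequality. Sums and products of tame matrices are tame, and so is any scalar that is $\cO_\prec(1)$. The product of a tame and a negligible matrix is negligible. If a conditional expectation of $\norm\zeta_2$ or $\norm\zeta_2^2$ is tame or negligible, then so is $\zeta$. If $\zeta\approx\zeta'$ are $k\times k$ matrices and $\zeta^{-1}$ is tame, then $\zeta'^{-1}$ is tame and $\zeta^{-1}\approx\zeta'^{-1}$. Finally, for positive semidefinite matrices we have the Powers--St\o rmer inequality~\cite{PS}
\begin{equation}\label{PS}
\norm{\Sigma^{1/2}-\Sigma'^{1/2}}_2^2\le\norm{\Sigma-\Sigma'}_1.
\end{equation}
So square roots of $k\times k$ matrices preserve $\approx$. Also, centred Gaussian vectors with covariances $\Sigma$ and $\Sigma'$ can be coupled with mean square distance at most $\norm{\Sigma-\Sigma'}_1$.

Our goal is the following statement.

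\begin{proposition}[Law of the corner]\label{prop:corner}
We have $(S_k^{z_1},S_k^{z_2})\approx\bigl((1-\abs{z_j}^2)(\Gamma_j\Gamma_j^*)^{-1}\bigr)_{j=1,2}$.
\end{proposition}

The lemmas leading to it hold uniformly if $n$ is replaced by any $n'\in[n-k^2,n]$ and $\theta$ by $\theta/2$, with $k$ and $l$ unchanged. The proofs are the same.

\subsection{Bounds on the inverse}
We write the blocks of the resolvent as
\[
G=\begin{pmatrix}\ii A&K^*\\K&\ii B\end{pmatrix},\qquad A=\frac\eta{YY^*+\eta^2},\quad B=\frac\eta{Y^*Y+\eta^2},\quad K=(Y^*Y+\eta^2)^{-1}Y^*.
\]
For $\eta\ge1/n$ we have $T^*T\le\Lambda^2\eta A$ and $TT^*\le\Lambda^2\eta B$. Taking $\eta=1/n$, we get from~\eqref{Gbounds} that the columns $\mathbf t_a$ of $T$ and its trace norm satisfy
\begin{equation}\label{Tbounds}
\sqrt n\max_a\norm{\mathbf t_a}\prec\Lambda,\qquad\norm T_1\le\Lambda\av{\abs G}\prec\Lambda.
\end{equation}

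The next lemma is a version of the distance argument of Rudelson and Vershynin~\cite{RV}.

\begin{lemma}\label{lem:lsv}
Let $X$ be real and as in Theorem~\ref{thm:ll}, and let $\abs z\le1-\theta$. Then
\[
\Prob(n\lambda_1^z\le t)\lesssim n^\xi(t+n^{-1/3}),\qquad t\ge0.
\]
Consequently $\Lambda$, $S_k$ and $S_k^{-1}$ are tame.
\end{lemma}

\begin{proof}
We may assume $t\le1$. Let $\mathbf y_a$ be a unit vector annihilated by all rows of $Y$ except the $a$-th, chosen as a function of those rows. Then $(0,\mathbf y_a)$ is in the kernel of the minor of $W-Z$ with the index $a$ removed. The resolvent of this minor has diagonal entries $G_{bb}-G_{ba}G_{ab}/G_{aa}$. At $\eta=n^{-3/4}$ these are $\cO_\prec(\theta^{-1/2})$. Hence $\norm{\mathbf y_a}_\infty^2\prec\eta\theta^{-1/2}$, and $\norm{\mathbf y_a}_\infty\le n^{-1/3}$ with very high probability.

Condition on the other rows. The real or the imaginary part of $\sqrt n(Y\mathbf y_a)_a$ has variance at least $1/2$, so the Berry--Esseen theorem gives
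\begin{equation}\label{BE}
\Prob\bigl(\sqrt n\abs{(Y\mathbf y_a)_a}\le2t\bigr)\lesssim t+n^{-1/3}.
\end{equation}
Suppose that $n\lambda_1^z\le t$, and let $\mathbf x$ be a corresponding unit left singular vector. Then $\abs{x_a}\abs{(Y\mathbf y_a)_a}=\abs{\mathbf x^*Y\mathbf y_a}\le t/n$. Also $\abs{x_a}^2\le2A_{aa}(1/n)/n\prec1/n$, so with very high probability at least $n^{1-\xi}$ indices have $\abs{x_a}^2\ge1/(2n)$. For all of them the event in~\eqref{BE} occurs. Markov's inequality proves the tail bound.

Thus $\Lambda$ is tame, and so is $S_k$ by~\eqref{Tbounds}. At $\eta=k^4/n$ the local law gives $\norm{\Pi_k^tA\Pi_k-v}\prec1/k$. If $Y$ is invertible, then $S_k\ge k^{-4}\Pi_k^tA\Pi_k$, which is at least $k^{-5}$ with very high probability.
\end{proof}

The following overlap bound is the source of independence.

\begin{lemma}[Overlaps]\label{lem:overlap}
If $\abs z,\abs w\le1-\theta$ and $\abs{z-w}\ge\theta$, then $\norm{(T^z)^*T^w}_1$ is negligible.
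\end{lemma}

\begin{proof}
Let $\eta:=n^{-2/3}$, and use the subscripts $1,2$ for $z,w$. We bound $\tau:=\av{B_1B_2}\ge0$. From $KY=1-\eta B$, $BY^*=\eta K$ and $Y_1^*-Y_2^*=\bar w-\bar z$ we get
\[
(\bar w-\bar z)\av{K_1^*B_2}=\av{B_2(Y_1^*-Y_2^*)K_1^*}=\av{B_2}-\eta\av{B_2B_1}-\eta\av{K_2K_1^*}\prec1,
\]
where the bound follows from $\norm{G_j}_2^2\prec n/\eta$. Next, $YB=\eta K^*$ gives
\[
\av{XB_1B_2}=z\tau+\eta\av{K_1^*B_2}.
\]
We expand the expectation of the left side by~\eqref{cum} with $r=1$. The entries of products of two resolvents are $\cO_\prec(1/\eta)$, so the remainders add up to $\cO(n^{\xi-1/2}/\eta)=\cO(n^{\xi+1/6})$. For the main term,
\[
-\frac{\partial(B_1B_2)_{ba}}{\partial x_{ab}}=(B_1)_{bb}(K_1^*B_2)_{aa}+(B_1B_2)_{bb}(K_2^*)_{aa}+(K_1)_{ba}(B_1B_2)_{ba}+(B_1K_2)_{ba}(B_2)_{ba}.
\]
Since $B^2\le B/\eta$ and $KK^*\le B/\eta$, both $B_1B_2$ and $B_1K_2$ have Hilbert--Schmidt norm at most $\sqrt{n\tau}/\eta$. So the last two terms contribute $\cO_\prec(\sqrt\tau/(n\eta^{3/2}))=\cO_\prec(\sqrt\tau)$ to $n^{-2}\sum_{ab}$. Therefore
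\[
\E\bigl(z+\av{K_2^*}\bigr)\tau=-\E\bigl(\eta+\av{B_1}\bigr)\av{K_1^*B_2}+\cO\bigl(n^\xi\sqrt{\E\tau}+n^{\xi+1/6}\bigr).
\]
By the local law $\av{K_2^*}=-w+\cO_\prec(n^{-1/3})$. It follows that $\theta\E\tau\lesssim n^\xi(\theta^{-1}+\sqrt{\E\tau}+n^{1/6})$, so $\E\tau\lesssim n^{\xi+1/6}\theta^{-2}$. Hence
\[
\norm{T_1^*T_2}^2\le\Tr T_1T_1^*T_2T_2^*\le\Lambda_1^2\Lambda_2^2\,n^{-1/3}\tau
\]
is negligible. To pass to the trace norm, use Horn's inequality for singular values, $\sum_is_i(T_1^*T_2)^{1/2}\le\sum_is_i(T_1)^{1/2}s_i(T_2)^{1/2}$~\cite[Theorem 3.3.14]{HJ}. It gives $\norm{T_1^*T_2}_1^2\le\norm{T_1^*T_2}\norm{T_1}_1\norm{T_2}_1$, and the last two factors are tame by~\eqref{Tbounds}.
\end{proof}

\subsection{Sampling and isotropy}
Let $\mathbf T$ be the real $4n\times n$ matrix obtained by stacking the real and imaginary parts of $T^{z_1}$ and $T^{z_2}$. Put
\[
\Sigma:=\mathbf T\mathbf T^t,\qquad\Sigma_r:=\frac nr\mathbf T\Pi_r\Pi_r^t\mathbf T^t.
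\]

\begin{lemma}[Sampling]\label{lem:sampling}
For $r\le n$ and $t>0$ we have $\E\min\{1,t\norm{\Sigma_r-\Sigma}_1\}\lesssim n^\xi\bigl((t/\sqrt r)^{1/3}+n^{-1/3}\bigr)$.
\end{lemma}

\begin{proof}
The law of $X$ is invariant under conjugation by permutation matrices. We may therefore replace the first $r$ columns of $\mathbf T$ by a uniformly random $r$-subset of its columns $\mathbf t_a$, independent of $X$. Then $\Sigma_r$ is the mean of a sample without replacement from the matrices $Q_a:=n\mathbf t_a\mathbf t_a^t$, whose overall mean is $\Sigma$. Hence
\[
\E\bigl[(\Sigma_r-\Sigma)^2\,\big|\,X\bigr]=\frac{n-r}{r(n-1)}\Bigl(\frac1n\sum_aQ_a^2-\Sigma^2\Bigr)\le\frac{n\max_a\norm{\mathbf t_a}^2}r\,\Sigma.
\]
The function $P\mapsto\Tr\sqrt P$ is concave and increasing. With~\eqref{Tbounds} this gives
\[
\E\bigl[\norm{\Sigma_r-\Sigma}_1\,\big|\,X\bigr]\le\sqrt{n/r}\,\max_a\norm{\mathbf t_a}\,\norm{\mathbf T}_1\prec\frac{(\Lambda^{z_1}+\Lambda^{z_2})^2}{\sqrt r}.
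\]
Use this bound when both $\Lambda^{z_j}\le(\sqrt r/t)^{1/3}$, and Lemma~\ref{lem:lsv} otherwise.
\end{proof}

For $r\le l$ let $X^{[r]}$ be the matrix obtained from $X$ by replacing the entries in its first $r$ rows and columns by independent centred real Gaussians of variance $1/n$. So few entries are changed that Lindeberg's method, in the form used for resolvents in~\cite{EYY}, works with two matching moments.

\begin{lemma}[Gaussian border]\label{lem:border}
For $r\le l$ we have $S_l(X)\approx S_l(X^{[r]})$.
\end{lemma}

\begin{proof}
Let $\eta:=1/(nl)$ and $\tilde S:=n^{-1}\Pi_l^t(YY^*+\eta^2)^{-1}\Pi_l=l\,\Pi_l^tA\Pi_l$. If $Y$ is invertible, then $0\le S_l-\tilde S\le(\Lambda/l)^2S_l$. Since $\Tr S_l\prec l\Lambda^2$, the difference is negligible, both for $X$ and for $X^{[r]}$.

By Kantorovich duality it remains to compare $\E\Phi(\tilde S)$ for $1$-Lipschitz functions $\Phi\colon\R^{2l^2}\to[0,1]$. Convolution with a Gaussian of variance $l^{-4}$ in each coordinate changes $\Phi$ by $\cO(1/l)$. After that, its $m$-th derivative has norm $\cO(l^{2m-2})$ for $m=1,2,3$. Now replace the at most $2nl$ entries one at a time. For all intermediate matrices $G_{ab}\prec l$ by~\eqref{Gbounds}. So the $m$-th derivative of $\tilde S$ in one entry has Hilbert--Schmidt norm $\cO_\prec(l^{m+3})$, and the third derivative of $\Phi(\tilde S)$ is $\cO_\prec(l^{16})$. As explained after~\eqref{cum}, this is uniform in values of that entry up to $n^{-1/4}$. The first two moments match, so by Taylor's formula the total error is $\cO(n^\xi\cdot nl\cdot n^{-3/2}l^{16})=\cO(n^{-1/4})$.
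\end{proof}

\begin{lemma}[Isotropy]\label{lem:iso}
We have $S_k\approx\cS$. In particular, $\cS$ and $\cS^{-1}$ are tame.
\end{lemma}

\begin{proof}
Let $h$ be an independent $l\times k$ real standard Gaussian matrix. Then $O:=h(h^th)^{-1/2}$ is distributed as the first $k$ columns of a Haar orthogonal $l\times l$ matrix. The law of $X^{[l]}$ is invariant under conjugation by orthogonal matrices acting on the first $l$ coordinates. Using Lemma~\ref{lem:border} twice,
\[
S_k(X)\approx S_k(X^{[l]})\eqd O^tS_l(X^{[l]})O\approx O^tS_l(X)O\approx l^{-1}h^tS_l(X)h.
\]
In the last step we used that $l^{-1}h^th-1$ is negligible, and that $l^{-1}h^tS_lh$ is tame because its trace has conditional expectation $k\av{S_l}\prec k\Lambda^2$.

The right side is the Gram matrix of the columns of $\sqrt{n/l}\,T\Pi_lh$, and $\cS$ is the Gram matrix of the columns of $Tg$. Stack the real and imaginary parts for $z_1$ and $z_2$. Given $X$, we obtain in each case $k$ i.i.d.\ centred Gaussian vectors in $\R^{4n}$, with covariance $\Sigma_l$ and $\Sigma$ respectively. By~\eqref{PS} and Lemma~\ref{lem:sampling} they can be coupled with negligible difference. Their norms are tame since $\Tr\Sigma\le\norm{\mathbf T}_1^2$ is tame. So the Gram matrices differ negligibly.
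\end{proof}

\subsection{The recursion: Proof of Proposition~\ref{prop:corner}}
Let $U=(U_1,U_2)$ be a pair of independent Haar unitary $k\times k$ matrices, independent of everything else. Define the tame pair
\[
\Xi_n(z_1,z_2):=\bigl((S_k^{z_j})^{-1/2}U_j\bigr)_{j=1,2},
\]
with the value $0$ if $S_k^{z_j}$ is singular. Let $n':=n-k$ and $z_j':=z_j\sqrt{n/n'}$. We claim that, componentwise and with independent summands,
\begin{equation}\label{step}
\Xi_n(z_1,z_2)\approx\Gamma-z'\,\Xi_{n'}(z_1',z_2').
\end{equation}

By Lemma~\ref{lem:border} we may replace $X$ by $X^{[k]}$ on the left. Write
\[
X^{[k]}-z=\frac1{\sqrt n}\begin{pmatrix}h-\sqrt n\,z\,\Pi_k^t\\[2pt]\begin{matrix}g&\ \sqrt{n'}(X'-z')\end{matrix}\end{pmatrix}.
\]
Here $h$ is $k\times n$ and $g$ is $n'\times k$, both are real standard Gaussian, $X'$ satisfies Assumption~\ref{ass} in dimension $n'$, and the three are independent. Let $T'$, $S_k'$ and $\cS'=g^tT'^*T'g$ be the objects belonging to $X'-z'$. By Lemma~\ref{lem:lsv} we may assume that $X^{[k]}-z$ and $X'-z'$ are invertible. The columns of
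\[
V:=\begin{pmatrix}n'^{-1/2}\\-T'g\end{pmatrix}\Bigl(\frac1{n'}+\cS'\Bigr)^{-1/2}
\]
are orthonormal and are annihilated by the last $n'$ rows of $X^{[k]}-z$. Hence
\[
(X^{[k]}-z)V=\frac1{\sqrt n}\Pi_k\Upsilon,\qquad\Upsilon:=hV-z'\Bigl(\frac1{n'}+\cS'\Bigr)^{-1/2}.
\]
In other words $V=\sqrt n\,T\Pi_k\Upsilon$, so $1=V^*V=\Upsilon^*S_k\Upsilon$. This is the exact identity
\[
S_k(X^{[k]})^{-1}=\Upsilon\Upsilon^*.
\]
By polar decomposition and the invariance of Haar measure, $S_k(X^{[k]})^{-1/2}U\eqd\Upsilon U$.

Given $X'$ and $g$, the rows of $(hV^{z_1},hV^{z_2})$ are i.i.d.\ centred Gaussian vectors. Since $\overline{V^z}=V^{\bar z}$, their covariance is determined by the matrices $(V^z)^*V^w$ with $z,w\in\{z_1,z_2,\bar z_1,\bar z_2\}$. For $z=w$ this matrix is the identity. For $z\ne w$ it equals
\[
\Bigl(\frac1{n'}+\cS'^{z'}\Bigr)^{-1/2}\Bigl(\frac1{n'}+g^t(T'^{z'})^*T'^{w'}g\Bigr)\Bigl(\frac1{n'}+\cS'^{w'}\Bigr)^{-1/2}.
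\]
The outer factors are tame by Lemma~\ref{lem:iso}. The middle one is negligible by Lemma~\ref{lem:overlap}, because $\E\norm{g^tPg}_2\le k\norm P_1$ for deterministic $P$. So the conditional covariance differs negligibly from that of the rows of $(\Gamma_1,\Gamma_2)$. By~\eqref{PS} there is a coupling in which $hV-\Gamma$ is negligible and $\Gamma$ is independent of $X'$ and $g$. Applying Lemma~\ref{lem:iso} to $X'$, we conclude that
\[
\Upsilon U\approx\bigl(\Gamma-z'(S_k')^{-1/2}\bigr)U\eqd\Gamma-z'\,\Xi_{n'}(z_1',z_2').
\]
This proves~\eqref{step}.

We iterate~\eqref{step} $k$ times. The shift after $i$ steps is $z^{(i)}=z\sqrt{n/(n-ik)}$, so the pair stays admissible with $\theta/2$ in place of $\theta$. Multiplying by scalars of modulus at most one and adding a common independent summand do not increase $d$. Hence the $k$ errors simply add up, and
\[
\Xi_n\approx\sum_{i=0}^{k-1}a_i\Gamma^{(i)}+a_k\,\Xi_{n-k^2},\qquad a_i:=\prod_{m=1}^i(-z^{(m)}),
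\]
with independent copies $\Gamma^{(i)}$ of $\Gamma$. The last term is negligible, since $\abs{a_k}\le(1-\theta/2)^k\le1/n$. The sum is a pair of independent complex Gaussian matrices whose entries have variance $\sum_{i<k}\abs{a_i}^2=(1-\abs z^2)^{-1}+\cO(k^4/n)$. Therefore $\Xi_n\approx(1-\abs z^2)^{-1/2}\Gamma$. Since $S_k=(\Xi_n\Xi_n^*)^{-1}$ is tame, Proposition~\ref{prop:corner} follows.\qed

\subsection{Conclusion of the proof of Proposition~\ref{prop:rem}}
We now choose $\epsilon$ so small that the error $k^Cn^{-c}$ in Proposition~\ref{prop:corner} is at most $\theta^{100}$. For $z\in\{z_1,z_2\}$ let $s:=N\sqrt{1-\abs z^2}$, so that $\theta^{-9}\le s\le N$. By~\eqref{dM} we have $n(\phi^z(\eta_c)-\phi^z(0))=2s+\cO(N\eta_c/\theta)$. With Theorem~\ref{thm:tv} this gives, with very high probability,
\[
\cR^z=2s-\tfrac12-\log\det(1+N^2TT^*)+\cO(n^{-1/2}).
\]
For positive semidefinite matrices, $\abs{\log\det(1+P)-\log\det(1+P')}\le\norm{P-P'}_1$. The matrix $\frac nkT\Pi_k\Pi_k^tT^*$ has the same non-zero eigenvalues as $S_k/k$, and it differs from $TT^*$ by at most $2\norm{\Sigma_k-\Sigma}_1$ in trace norm. Apply Lemma~\ref{lem:sampling} with $r=k$ and $t=N^2$, and then Proposition~\ref{prop:corner}. We obtain
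\begin{equation}\label{coupleR}
d\bigl((\cR^{z_1},\cR^{z_2}),(\cR_1,\cR_2)\bigr)\lesssim n^\xi\theta^{10},\qquad\cR_j:=2s_j-\tfrac12-\log\det\Bigl(1+\frac{s_j^2}k(\Gamma_j\Gamma_j^*)^{-1}\Bigr),
\end{equation}
and $\cR_1,\cR_2$ are independent.

It remains to compute their means. Let $\cL_\Gamma(\eta)$ be the function $\cL^0(\eta)$ for the $k\times k$ matrix $\Gamma_j/\sqrt k$. Then
\[
\cR_j=\cL_\Gamma(0)-\cL_\Gamma(s_j/k)-\tfrac12+\cO(s_j^2/k).
\]
For a complex Gaussian matrix, the first term on the right of~\eqref{loop} has mean zero by Gaussian integration by parts. At $z=0$ we have $\beta\gtrsim1$, so $\E\partial_\eta\cL_\Gamma=\cO(n^\xi/(k\eta^2))$ for $1/k\le\eta\le k$. With~\eqref{Lbounds} this gives $\E\cL_\Gamma(s_j/k)=\cO(n^\xi/s_j)$.

Next, $\cL_\Gamma(0)=\log\abs{\det\Gamma_j}^2-k\log k+k$. By Gram--Schmidt, $\abs{\det\Gamma_j}^2$ is a product of independent Gamma variables with parameters $1,\dots,k$. In terms of the digamma function $\psi_0$,
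\[
\E\log\abs{\det\Gamma_j}^2=\sum_{m=1}^k\psi_0(m)=k\psi_0(k+1)-k=k\log k-k+\tfrac12+\cO(1/k),
\]
and all higher cumulants are $\cO(\log k)$. This is the origin of the constant $\frac12$ in~\eqref{split}.

Thus $\E\cR_j=\cO(n^\xi\theta^9)$, and all moments of $\cR_j$ and $\cR^{z_j}$ are $\cO(n^\xi)$. By~\eqref{coupleR} and Cauchy--Schwarz there is a coupling with $\E\abs{\cR^{z_j}-\cR_j}^2\lesssim n^\xi\theta^5$ for $j=1,2$. Hence
\[
\E\cR^{z_1}\cR^{z_2}=\E\cR_1\E\cR_2+\cO(\theta^2)=\cO(\theta^2),
\]
which completes the proof.\qed

\begin{remark}\label{rem:sing}
By Weyl's inequality, Lemma~\ref{lem:sampling} and Proposition~\ref{prop:corner} also couple the numbers $(n\sqrt{1-\abs{z_j}^2}\,\lambda_i^{z_j})^{-2}$, $i\le k$, to the eigenvalues of the independent matrices $(k\Gamma_j\Gamma_j^*)^{-1}$, with a polynomially small error. So the smallest singular values of $X-z_1$ and $X-z_2$ are asymptotically independent and follow the complex Ginibre law. This was first proved in~\cite{CESreal} by Dyson Brownian motion.
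\end{remark}

\end{document}
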